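\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\epsilon}
\newcommand{\win}{\omega^{\rm in}}
\newcommand{\wout}{\omega^{\rm out}}

\title{The sharp range of validity of the Katz--Tapay model for the two-dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately, and for how long, the $SL(2)$-valued model of Katz and Tapay follows the two-dimensional Euler flow. At scale $e^{-N}$ and time $c(\log N)/N$, the worst error among vorticities bounded by one is $N^{\min\{6c/\pi-1,\,2c/\pi\}+o(1)}$. For every $c<\pi/4$ the relative error tends to zero, with no regularity hypothesis. For every $c>\pi/4$ the model can misjudge the stretching by a power of $N$.
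\end{abstract}

\section{Introduction}

In vorticity form, the Euler equations in the plane read
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K_0*\omega,\qquad K_0(y)=\frac{(-y_2,y_1)}{2\pi|y|^2}.$$
We take $\omega(\cdot,0)=\omega_0\in L^1\cap L^\infty$. By Yudovich's theorem \cite{Y} there is a unique global solution in this class. Its flow $\phi(\cdot,t)$ is an area-preserving homeomorphism, and $\omega(\phi(x,t),t)=\omega_0(x)$. For smooth, compactly supported data, derivatives grow at most double exponentially \cite{BKM}.

Denisov \cite{D} obtained this rate on long finite time intervals by perturbing the singular cross of Bahouri and Chemin \cite{BC}. Kiselev and \v Sver\'ak \cite{KS} obtained it for all time at the boundary of a disc. Recently Chen and Zhang \cite{CZ} obtained it in the plane for a solution of infinite energy; the finite energy case remains open.

To study such growth at an interior point, Katz and Tapay \cite{KT} replaced the flow on each dyadic annulus around a particle by a matrix in $SL(2)$, and wrote down a closed system of ODEs for these matrices. They assume that the Littlewood--Paley pieces of $\nabla u$ are bounded and that their norms add up to $O(N)$. Their theorem says that the system reproduces the averaged Jacobians of the flow with error $O(N^{-7/10})$, up to time $c(\log N)/N$ for some small constant $c$.

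Related approximations have since been developed for particular data. Elgindi and Jeong \cite{EJ} derived an effective system in the variable $\tau=t\log(1/r)$ near the corner of a vortex patch. Elgindi and Jo \cite{EJo} justified it for acute corners, with $\tau$ tending slowly to infinity. Leading order models with remainder estimates also underlie the ill-posedness results of \cite{ESK,SK}. For general data we know of no improvement of the estimate in \cite{KT}, and of no lower bound.

This paper finds the true error and the true lifespan of the model. The main result, Theorem \ref{main}, applies to every bounded vorticity. It shows that the model is valid at scale $e^{-N}$ up to time $(\frac\pi4-o(1))(\log N)/N$. Theorem \ref{sharp} shows that its error bound is optimal up to a power of $\log N$, and that $\pi/4$ cannot be increased. Thus the model cannot in general be used for times of order one, or even for large multiples of $(\log N)/N$. We also improve the exponent $7/10$ to $1-\eps$ at all scales in the setting of \cite{KT}, and we reach times of order $(\log N)^2/N$ under odd-odd symmetry. We do not know whether this last range is optimal.

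\section{Outline}

Fix a smooth radial function $\psi$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For $j\ge1$, let $E_j$ be the Fourier multiplier with symbol $\psi(2^{1-j}\xi)$, and let $\Phi_j$ be its convolution kernel. Put $E_j=0$ for $j\le0$, and $P_j=E_{j+1}-E_j$. Matrices carry the operator norm, so $|h^{-1}|=|h|$ on $SL(2)$. We write $B_r$ for the disc of radius $r$ about the origin, and
$$A_j=\{2^{-j}\le|x|<2^{1-j}\},\qquad N_j=j\log2,\qquad \sigma=2/\pi .$$
Throughout, we assume that
\begin{equation}\label{bounded}
\|\omega_0\|_{L^\infty}\le1,\qquad \|P_0\nabla u(t)\|_{L^\infty}\le C_0 .
\end{equation}
The second condition always holds with $C_0\lesssim\|\omega_0\|_{L^1}$. Constants may depend on $C_0$ and $\psi$. It follows from \eqref{bounded} that $\|P_l\nabla u\|_{L^\infty}\lesssim1$ for all $l$.

We follow the particle which starts at the origin, and set $X(x,t)=\phi(x,t)-\phi(0,t)$. The quantity to be approximated is
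\begin{equation}\label{EDphi}
E_jD\phi:=D(E_j\phi)(0,t)=-\int X(x,t)\otimes\nabla\Phi_j(x)\,dx ,
\end{equation}
which makes sense for every Yudovich solution. In polar coordinates $y=|y|(\cos\vartheta,\sin\vartheta)$, the strain kernel is
$$K(y)=\nabla K_0(y)=\frac1{2\pi|y|^2}\begin{pmatrix}\sin2\vartheta&-\cos2\vartheta\\-\cos2\vartheta&-\sin2\vartheta\end{pmatrix}.$$

\begin{definition}
For $h\in SL(2)$, let $S_k(h)=\int_{A_k}K(hx)\,\omega_0(x)\,dx$. The \emph{model} is the triangular system
$$\frac{dh_j}{dt}=\Big(\sum_{1\le k<j}S_k(h_k)\Big)h_j,\qquad h_j(0)=I,\qquad j\ge1 .$$
\end{definition}

\begin{rem}\label{filter}
In \cite{KT}, the function $\omega_0$ in $S_k$ is replaced by $(E_{k+n}-E_{k-n})\omega_0$ with $n=\lceil\log_2N\rceil$, and $k$ runs over all integers below $j$. This makes little difference. For $N\geq 2$, Theorems \ref{main} and \ref{besov} hold for that version after multiplying the error by $C\log N$, and Theorem \ref{sharp} applies to it unchanged. We check this in Section 3.

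Also, in \cite{KT} the boundedness of the vorticity appears only through its consequence $\|P_l\nabla u\|_{L^\infty}\lesssim1$. That consequence alone is not enough. The steady vorticity $\min\{N,\log_+(1/|x|)\}$ satisfies both hypotheses of \cite{KT} and has $h_j\equiv I$, but it rotates a neighborhood of the origin at angular speed $N/2$. This is why we assume \eqref{bounded}.
\end{rem}

Our main result needs nothing beyond \eqref{bounded}.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $j\ge1$ and $N=N_j$, and suppose that
$$\mathcal E:=Ct(1+Nt)^Ce^{4Nt/\pi}\le1 .$$
Then at time $t$,
$$|E_jD\phi-h_j|\le\mathcal E|h_j|\le\mathcal Ee^{2Nt/\pi},\qquad |X(x,t)-h_jx|\le\mathcal E|h_jx|\quad\text{for }x\in A_j .$$
\end{theorem}

Under the summability hypothesis of \cite{KT}, the estimate becomes uniform in the scale.

\begin{theorem}\label{besov}
There is a constant $C$ such that, if $N\ge2$,
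\begin{equation}\label{state}
\sum_{l\ge0}\|P_l\nabla u(s)\|_{L^\infty}\le N\qquad\text{for }0\le s\le t,
\end{equation}
and $Cte^{CNt}\le1$, then $\sup_{j\ge1}|E_jD\phi-h_j|\le Cte^{CNt}$ at time $t$.
\end{theorem}

In particular, for each $\eps>0$ the error is $O(N^{-1+\eps})$ up to a time $c_\eps(\log N)/N$.

We call $\omega_0$ \emph{odd-odd} if it is odd in each of $x_1$ and $x_2$. For such data the model lasts beyond every multiple of $(\log N)/N$.

\begin{theorem}\label{odd}
There is a constant $C$ such that, if $\omega_0$ is odd-odd, $N=N_j$ and $Cte^{C\sqrt{Nt}}\le1$, then $|E_jD\phi-h_j|\le Cte^{C\sqrt{Nt}}|h_j|$ at time $t$.
\end{theorem}

For the lower bounds, call $\omega_0^0,\omega_0^1\in C_c^\infty(B_2)$ \emph{twins} if both are bounded by $1$ and their difference is radial. Twins have the same $h_j$, by Lemma \ref{kernel}(b) below. Let $\phi^0,\phi^1$ be their flows.

\begin{theorem}\label{sharp}
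Let $N=N_j$.

(i) There is a constant $C$ such that, if $j$ is large and $e^{4NT/\pi}\le N$, then some twins satisfy, at time $T$,
$$|E_jD\phi^0-E_jD\phi^1|\ge(\log N)^{-C}\,Te^{6NT/\pi}.$$

(ii) Let $c>\pi/4$, and let $\eps>0$ be small in terms of $c$. There is $\gamma>0$ such that, for all large $j$, some twins with $\|\omega^0_0-\omega^1_0\|_{L^\infty}\le N^{-\eps}$ satisfy, at time $T=c(\log N)/N$,
$$|E_jD\phi^0|\ge N^{2c(1-\eps)/\pi+\gamma},\qquad |E_jD\phi^1|\le3N^{2c(1-\eps)/\pi}.$$

In both cases the solutions satisfy \eqref{state} on $[0,T]$ with $O(N)$ in place of $N$.
\end{theorem}

\begin{corollary}\label{exponent}
Fix $c>0$, and let $N=N_j$ and $t=c(\log N)/N$. As $j\to\infty$,
$$\sup|E_jD\phi-h_j|=N^{\min\{6c/\pi-1,\ 2c/\pi\}+o(1)},$$
where the supremum is over all $\omega_0$ supported in $B_2$ with $|\omega_0|\le1$.
\end{corollary}

For example, the error $N^{-7/10}$ is guaranteed at this scale when $c<\pi/20$, and is exceeded when $c>\pi/20$.

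The upper bounds rest on four lemmas. The first says that the strain produced by an annulus stays bounded however much the annulus is distorted. This is what keeps powers of $|h_j|$ out of the Gronwall exponents.

\begin{lemma}\label{kernel}
(a) If $|f|\le1$, and $U$ meets each ray from the origin in a set of $dr/r$-measure at most $m$, then $|\int_UKf|\le\sigma m$.

(b) For $h\in SL(2)$ we have $\int_{A_k}|hx|^{-2}dx=2\pi\log2$ and $|S_k(h)|\le\sigma\log2$. Adding a radial function to $\omega_0$ does not change $S_k(h)$.

(c) Let $Q$ be homogeneous of degree $-2$, with mean zero on the unit circle $S^1$. For $k\ge1$ and $h\in SL(2)$,
$$\Big|\int_{A_k}Q(hx)P_l\omega_0(x)\,dx\Big|\lesssim\|Q\|_{C^1(S^1)}\min\{1,2^{l-k},2^{k-l}|h|^2\}\|P_l\omega_0\|_{L^\infty}.$$
\end{lemma}

The second is a Littlewood--Paley form of the velocity expansion in \cite{KS} and \cite[Lemma 5.1]{EJ}. It concerns a fixed time. Put $a_j=\sum_{l\ge0}2^{-|l-j|/2}\|P_l\nabla u\|_{L^\infty}\lesssim1$.

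\begin{lemma}\label{velocity}
For $j\ge1$, any point $x_0$, and $z\ne0$ with $m=|\log(2^j|z|)|$,
\begin{gather}
E_j\nabla u(x_0)=\int_{2^{-j}<|y|<1}K(y)\,\omega(x_0+y)\,dy+O(1),\label{strain}\\
|u(x_0+z)-u(x_0)-E_j\nabla u(x_0)z|\lesssim|z|\min\{1+m,\ a_je^{m/2}\}.\label{taylor}
\end{gather}
\end{lemma}

As in \cite{KT}, we next show that the flow is nearly linear at each scale. Define $H_j\in SL(2)$ by
$$\dot H_j=M_jH_j,\qquad H_j(0)=I,\qquad M_j(t)=(E_j\nabla u)(\phi(0,t),t).$$
Part (b) below is a Lagrangian version of the odd-odd estimates of \cite{KS,Z}.

\begin{lemma}\label{linear}
Let $m=|\log(2^j|x|)|$ and $m_i=|\log(2^j|x_i|)|$. In (a) and (b), let $N=N_j$ and $t\le\min\{c_0,N^{-1/2}\}$, where $c_0$ is a small constant.

(a) We have $|X-H_jx|\lesssim t(1+Nt+m)e^{\sigma Nt+Cmt}|x|$ and $|E_jD\phi-H_j|\lesssim t(1+Nt)e^{\sigma Nt}$.

(b) If $\omega_0$ is odd-odd, then $H_j$ is diagonal and $|E_jD\phi-H_j|\lesssim t(1+Nt)|H_j|$. For $x$ off the axes and $i=1,2$,
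$$X_i=(H_jx)_i\exp\big(O(t(1+Nt+m_1+m_2))\big).$$

(c) Under \eqref{state}, $|X-H_jx|\lesssim e^{m/2+CNt}|x|\int_0^ta_j\,ds$ and $|E_jD\phi-H_j|\lesssim te^{CNt}$.
\end{lemma}

We compare $h_j$ with $H_j$ multiplicatively. Put
$$g_k=h_kH_k^{-1},\qquad\delta_k=|g_k-I|,\qquad\nu_k=\int_{A_k}|K(X(x,t))-K(H_kx)|\,dx .$$

\begin{lemma}\label{compare}
Suppose that for $0\le s\le t$ we have $|\log(|X(x,s)|/|x|)|\le\Lambda(s)$ whenever $2^{1-j}\le|x|\le1$. Suppose also that $\delta_k\le\frac12$ and $|S_k(h_k)-S_k(H_k)|\le\ell_k\delta_k$ on $[0,t]$ for $1\le k\le j$. Then
$$\delta_j(t)\lesssim\int_0^t|H_j(t)H_j(s)^{-1}|^2\Big(1+\Lambda+\sum_{1\le k<j}\nu_k+\sum_{1\le k<j}\ell_k\delta_k\Big)ds .$$
One may always take $\ell_k\lesssim1$. For odd-odd data the factor $|H_j(t)H_j(s)^{-1}|^2$ may be omitted.
\end{lemma}

That factor is the source of the exponent $4/\pi$. It reflects a real instability: a small tilt of the contracting direction grows at twice the strain rate. Our examples exploit this instability.

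Fix $c$, and let $N=N_j$ be large, $\lambda=\log N$ and $0\le t\le T\le c\lambda/N$. In the examples, constants may depend on $c$. Given $N/\lambda\le W\le N/2$, put
$$L=N-W,\qquad\mu(t)=e^{2\sigma Lt},\qquad\rho_i=e^{-L-i\sqrt N}\quad(i=0,1,2).$$
For $0\le\kappa\le\frac12$, $0<\eta\le\frac12$ and $0<\theta\le\infty$, let
\begin{equation}\label{data}
\begin{gathered}
\omega_0=\wout_0+\win_0-\kappa\chi_{B_{\rho_1}},\\
\wout_0=\sgn(x_1x_2)\chi_{\{\rho_0<|x|<1\}},\qquad
\win_0=\eta\sgn(x_1x_2)\chi_{\{2^{-j}<|x|<\rho_2,\ |x_1|<\theta|x_2|\}} .
\end{gathered}
\end{equation}
After smoothing, the twins will correspond to $\kappa=0$ and $\kappa>0$. The outer layer is a piece of the Bahouri--Chemin cross and supplies a strain $\sigma L$. The disc, which the model cannot see, tilts the contracting direction by about $\kappa/N$. The inner layer converts the amplified tilt into a change of the velocity gradient. In part (ii) the inner layer is a thin sector. Without the disc it opens up, as in the odd-odd corners of \cite{EJ}. With the disc it misses the contracting direction and stays thin. Radial vorticity placed in a hyperbolic flow is also used, for another purpose, in \cite{SK}.

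To separate the layers we use a standard form of Yudovich's stability estimate.

\begin{lemma}\label{stable}
Let $\omega_0,\tilde\omega_0$ be bounded by $1$ and supported in $B_2$. Suppose that $\|\omega_0-\tilde\omega_0\|_{L^1}\lesssim\rho^2$, where $e^{-3N}\le\rho\le1$ and $N\ge1$. Then their flows satisfy $\|\phi-\tilde\phi\|_{L^\infty}\le\rho e^{CNt}$.
\end{lemma}

Write $\wout,\win$ for the transported layers, and let $\Sigma=\operatorname{diag}(1,-1)$.

\begin{lemma}\label{background}
For the data \eqref{data}, the velocity which the outer layer and the disc induce on the transported annulus $\phi(\{2^{-j}\le|x|\le\rho_2\},t)$ is
$$G(t)z+O(e^{-\sqrt N/2}|z|),\qquad G=\begin{pmatrix}\alpha&b\\b'&-\alpha\end{pmatrix}.$$
Here $\alpha=\sigma L+O(\lambda)$ and $|b|+|b'|\lesssim\kappa\lambda$, and $b\ge\kappa/3$ as long as $\mu\le N^{1/2}$. Moreover,
\begin{equation}\label{Mj}
M_j=\sigma L\Sigma+\int_{|y|>2^{-j}}K(y)\,\win(y,t)\,dy+O(\lambda).
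\end{equation}
\end{lemma}

\section{Proofs}

We prove the lemmas in order, and then the theorems.

\begin{proof}[Proof of Lemma \ref{kernel}]
The matrix $\int_UKf$ is symmetric. For a unit vector $e$ with angle $\vartheta_e$, we have $\langle K(y)e,e\rangle=\sin2(\vartheta-\vartheta_e)/(2\pi|y|^2)$. Since $\int_0^{2\pi}|\sin2\vartheta|\,d\vartheta=4$, (a) follows.

The map $h$ preserves area, and sends $\{r_1<|x|<r_2\}$ to a set which meets each ray in an interval of $dr/r$-measure $\log(r_2/r_1)$. Hence, for any $Q$ homogeneous of degree $-2$,
$$\int_{r_1<|x|<r_2}Q(hx)\,dx=\log(r_2/r_1)\int_{S^1}Q .$$
In particular $K(h\,\cdot)$ has mean zero on every circle about the origin. Together with (a), this gives (b).

For (c), normalize $\|Q\|_{C^1(S^1)}=1$ and let $f=\chi_{A_k}Q(h\,\cdot)$. The same identity gives $\int f=0$, $\|f\|_{L^1}\lesssim1$ and $\int_{\partial A_k}|Q(hx)|\lesssim2^k$. On $A_k$ we have
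$$|\nabla f|\lesssim|h||hx|^{-3}\lesssim2^k|h|^2|hx|^{-2},$$
so the total variation of $f$ is $O(2^k|h|^2)$. The first bound in (c) is now immediate. For the second, subtract $P_l\omega_0(0)$ and use Bernstein's inequality. For the third we may assume $l>k$. We then write $P_l\omega_0$ as the divergence of a field of size $O(2^{-l}\|P_l\omega_0\|_{L^\infty})$, and integrate by parts.
\end{proof}

\begin{proof}[Proof of Lemma \ref{velocity}]
Since $\Phi_j$ is radial, $K_0*\Phi_j(y)=K_0(y)\int_{B_{|y|}}\Phi_j$. Therefore $\nabla(K_0*\Phi_j)-K\chi_{\{|y|>2^{-j}\}}$ is integrable, and by scaling its $L^1$ norm does not depend on $j$. Applying this to $(E_j-E_1)\nabla u$, and using \eqref{bounded} for $E_1\nabla u=P_0\nabla u$, we obtain \eqref{strain}.

By Taylor's theorem and Bernstein's inequality, the left side of \eqref{taylor} is at most a constant times
$$|z|\sum_{l<j}\min\{1,2^l|z|\}\|P_l\nabla u\|_{L^\infty}+|z|\sum_{l\ge j}\min\{1,(2^l|z|)^{-1}\}\|P_l\nabla u\|_{L^\infty}.$$
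The first bound follows from $\|P_l\nabla u\|_{L^\infty}\lesssim1$, and the second from $\min\{1,s\}\le s^{1/2}$.
\end{proof}

We record some consequences. By \eqref{strain} and Lemma \ref{kernel}(a), $|M_j|\le\sigma N_j+C$. Hence
\begin{equation}\label{prop}
|H_j(t)H_j(s)^{-1}|\lesssim e^{\sigma N_j(t-s)}\qquad(0\le s\le t\le1).
\end{equation}
Choosing $2^{-j}\sim|z|$ in Lemma \ref{velocity}, and subdividing the segment if $|z|>1$, we get
\begin{equation}\label{loglip}
|u(x_0+z)-u(x_0)|\le|z|\big(\sigma\log_+(1/|z|)+C\big).
\end{equation}
Gronwall's lemma for $\log(1/|X|)$ then gives $|\log(|X|/|x|)|\le(e^{\sigma t}-1)\log_+(1/|x|)+Ct$ for $t\le1$. With $m=|\log(2^j|x|)|$, it follows that
\begin{equation}\label{distort}
\big|\log(|X|/|x|)\big|\le\sigma N_jt+C+Cmt\qquad\text{if }t\le\min\{1,N_j^{-1/2}\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{linear}]
Write $\dot X=M_jX+R$, where $R$ is bounded by \eqref{taylor} with $z=X$. Then
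$$X(x,t)-H_j(t)x=\int_0^tH_j(t)H_j(s)^{-1}R(s)\,ds .$$
By \eqref{distort}, $|R(s)|\lesssim(1+Ns+m)e^{\sigma Ns+Cms}|x|$. With \eqref{prop}, this gives the first bound in (a). For the second, use \eqref{EDphi}, the identity $-\int H_jx\otimes\nabla\Phi_j=H_j$, and the bound $\int(1+m)e^{m/2}|x||\nabla\Phi_j|\lesssim1$.

Under \eqref{state} we have $|M_j|\le N$ and $\|\nabla u\|_{L^\infty}\le N$, so $|\log(|X|/|x|)|\le Nt$. The same argument with the second bound in \eqref{taylor} proves (c).

In the odd-odd case, uniqueness shows that the symmetry persists. Thus $\phi(0,t)=0$, the matrix $M_j$ is diagonal, and $u_i=0$ on $\{z_i=0\}$. Apply \eqref{taylor} with base point $(0,z_2)$ and increment $(z_1,0)$. Moving the base point of $E_j\nabla u$ to the origin costs $O(\sum_{l<j}\min\{1,2^l|z_2|\})$. Hence, for $i=1$ and likewise for $i=2$,
$$u_i(z)/z_i=(M_j)_{ii}+O\big(1+|\log(2^j|z_1|)|+|\log(2^j|z_2|)|\big).$$
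Applying \eqref{loglip} to the same increments shows that \eqref{distort} holds for each coordinate, with $m_i$ in place of $m$. Integrating $\dot X_i/X_i$ gives the formula for $X_i$. Inserting it in \eqref{EDphi} gives the bound for $E_jD\phi$, since $(1+m_1+m_2)e^{(m_1+m_2)/2}|x||\nabla\Phi_j|$ has bounded integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $U=\{2^{1-j}\le|x|<1\}$. Since the flow preserves area and transports $\omega$,
$$\int_UK(X)\,\omega_0\,dx=\int_{X(U)}K(y)\,\omega(\phi(0,s)+y,s)\,dy .$$
The map $X(\cdot,s)$ is a homeomorphism fixing $0$. So $X(U)$ differs from $\{2^{-j}<|y|<1\}$ only inside two annuli of logarithmic width $O(1+\Lambda)$. Put $F_j=\sum_{1\le k<j}S_k(h_k)$. By \eqref{strain} and Lemma \ref{kernel}(a),
$$|F_j-M_j|\lesssim1+\Lambda+\sum_{1\le k<j}\nu_k+\sum_{1\le k<j}\ell_k\delta_k .$$
Now $\dot g_j=[M_j,g_j-I]+(F_j-M_j)g_j$. Writing $V=H_j(t)H_j(s)^{-1}$, we obtain
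$$g_j(t)-I=\int_0^tV\,\big((F_j-M_j)g_j\big)(s)\,V^{-1}\,ds ,$$
and the inequality follows. For odd-odd data, $S_k(h)$ is diagonal whenever $h$ is. So all these matrices are diagonal, and $V$ cancels. Finally,
\begin{equation}\label{Klip}
|K(y')-K(y)|\lesssim|y'-y||y|^{-3}\qquad\text{if }|y'-y|\le|y|/2 .
\end{equation}
Taking $y=H_kx$ and $y'=g_ky$, and using Lemma \ref{kernel}(b), gives $\ell_k\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stable}]
Let $d=\|\phi-\tilde\phi\|_{L^\infty}$. We have $\dot\phi(x)=\int K_0(\phi(x)-\phi(y))\omega_0(y)\,dy$. Since $\phi$ preserves area and $\|K_0*f\|_{L^\infty}\lesssim\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}$, replacing $\omega_0$ by $\tilde\omega_0$ changes this integral by $O(\rho)$. Next replace $\phi$ by $\tilde\phi$. The set where $|\phi(x)-\phi(y)|\le4d$ contributes $O(d)$ to each integral. On its complement the kernels differ by $O(d|\phi(x)-\phi(y)|^{-2})$, which contributes $O(d+d\log_+(1/d))$. Thus $|\dot\phi-\dot{\tilde\phi}|\lesssim N(d+\rho)$, and Gronwall's lemma applies.
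\end{proof}

The data \eqref{data} are even, so $\phi(0,t)=0$ and $X=\phi$. By \eqref{distort}, there is $C_1$ such that
\begin{equation}\label{poly}
N^{-C_1}\le|X|/|x|\le N^{C_1}\qquad\text{for }2^{-j}\le|x|\le1,\quad t\le T .
\end{equation}
Also, let $f$ be even and supported in $B_2$. Lemma \ref{velocity}, applied to the vorticity $f/\|f\|_{L^\infty}$, gives
\begin{equation}\label{key}
K_0*f(z)=\Big(\int_{|y|>|z|}Kf\Big)z+O(\|f\|_{L^\infty}|z|)\qquad(|z|\le1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{background}]
Let $\tilde\phi$ be the flow of the solution with initial vorticity $\wout_0$ alone. This solution is odd-odd, and its flow preserves quadrants. So by \eqref{poly}, $\int K(\tilde\phi)\wout_0=(\sigma L+O(\lambda))\Sigma$, the error being diagonal. By Lemma \ref{stable}, $|\phi-\tilde\phi|\le N^C\rho_1$. By \eqref{Klip}, replacing $\tilde\phi$ by $\phi$ changes the integral by $O(N^C\rho_1/\rho_0)$. Taylor expansion of $K_0(z-y)$ and evenness now give
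\begin{equation}\label{outer}
K_0*\wout(z)=\alpha_0(t)\Sigma z+O(N^Ce^{-\sqrt N}|z|),\qquad\alpha_0=\sigma L+O(\lambda),
\end{equation}
for $|z|\le N^{C_1}\rho_1$.

The set $D_t=\phi(B_{\rho_1},t)$ is symmetric about the origin, and lies between the discs of radii $N^{\pm C_1}\rho_1$. The smaller disc induces the velocity $\frac12(-z_2,z_1)$ in its interior. Expanding the contribution of the remainder, we get, for $|z|\le N^{C_1}\rho_2$,
$$K_0*\chi_{D_t}(z)=\tfrac12(-z_2,z_1)+Z(t)z+O(N^Ce^{-\sqrt N}|z|),\qquad Z=\text{p.v.}\int_{D_t}K=O(\lambda).$$
This proves the expansion, with $b=\kappa(\frac12-Z_{12})$. Together with \eqref{strain}, these computations also prove \eqref{Mj}.

It remains to bound $b$ from below. For $|x|=\rho_1$, \eqref{outer} and \eqref{key} give $\dot X=\sigma L\Sigma X+O(\lambda|X|)$. Since $\lambda T=o(1)$, we get $|X|\lesssim\mu^{1/2}\rho_1$, and then
$$|e^{-\sigma Lt\Sigma}X-x|\lesssim\lambda t\mu\rho_1 .$$
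While $\mu\le N^{1/2}$, the domain $D_t$ therefore lies between the $(1\pm o(1))$-dilates of the ellipse $e^{\sigma Lt\Sigma}B_{\rho_1}$. If $\varrho(\vartheta)$ is the polar radius of this ellipse, Lemma \ref{kernel}(a) gives
$$Z_{12}=-\frac1{2\pi}\int_0^{2\pi}\cos2\vartheta\,\log\varrho(\vartheta)\,d\vartheta+o(1).$$
The integral is nonnegative, because $\varrho$ is a nondecreasing function of $\cos2\vartheta$ and $\cos2\vartheta$ has mean zero. Thus $b\ge\kappa/3$.
\end{proof}

We turn to the upper bounds. In each proof we argue on the largest time interval on which $\delta_k\le\frac12$ for all $k\le j$. If the constant in the theorem is large enough, the resulting bound is below $\frac14$, so this interval is all of $[0,t]$. A large constant also ensures the smallness conditions needed in Lemma \ref{linear} and \eqref{Klip}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in A_k$ with $k\le j$. Since $|x|\lesssim e^{\sigma N_ks}|H_kx|$, Lemma \ref{linear}(a) gives
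\begin{equation}\label{rel}
|X-H_kx|\lesssim s(1+Ns)e^{2\sigma N_ks}|H_kx|
\end{equation}
at time $s\le t$. By \eqref{Klip} and Lemma \ref{kernel}(b), $\nu_k\lesssim s(1+Ns)e^{2\sigma N_ks}$. By \eqref{distort} we may take $\Lambda=\sigma Ns+C$. For $i\le j$, put $f_i(s)=e^{-2\sigma N_is}\delta_i(s)$. Lemma \ref{compare} and \eqref{prop} yield
$$f_i(t)\lesssim\int_0^t\Big((1+Ns)^2+\sum_{k<i}e^{-2\sigma(N_i-N_k)s}f_k(s)\Big)ds .$$
The exponentials in the sum add up to $O(\min\{N,1/s\})=O(N/(1+Ns))$. Gronwall's lemma for $\max_{i\le j}f_i$ therefore gives $f_i\lesssim t(1+Nt)^C$, that is,
$$\delta_i\lesssim t(1+Nt)^Ce^{2\sigma N_it}.$$
Since $h_j=g_jH_j$, the estimate on $A_j$ follows from \eqref{rel}. The estimate for $E_jD\phi$ follows from Lemma \ref{linear}(a) and $|H_j|\ge1$. Finally, $|h_j|\le e^{\sigma Nt}$ by Lemma \ref{kernel}(b).
\end{proof}

The next two proofs use an iteration like the one in \cite{EJo}. Suppose that
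$$0\le f_i(s)\le\beta+\int_0^s\sum_{1\le k<i}\ell_kf_k\qquad\text{for }s\le t,\ i\le j,$$
and let $\ell=\sum_{k<j}\ell_k$. Each substitution integrates over ordered times and sums over ordered indices, so
\begin{equation}\label{volterra}
f_j(t)\le\beta\sum_{n\ge0}\frac{(\ell t)^n}{(n!)^2}\le\beta e^{2\sqrt{\ell t}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{besov}]
Here $\Lambda=Ns$ and $|H_k(t)H_k(s)^{-1}|\le e^{N(t-s)}$. By Lemma \ref{linear}(c), \eqref{Klip} and Lemma \ref{kernel}(b), $\nu_k\lesssim e^{CNt}\int_0^ta_k$. Since $\sum_ka_k\lesssim N$, we get $\sum_k\nu_k\lesssim e^{CNt}$.

The kernel $Q=K(g_k\,\cdot)-K$ has mean zero on $S^1$, and $\|Q\|_{C^1(S^1)}\lesssim\delta_k$. By Lemma \ref{kernel}(c) we may take
$$\ell_k=C\sum_l\min\{1,2^{l-k},2^{k-l}e^{2Nt}\}\|P_l\omega_0\|_{L^\infty},\qquad\text{so that}\qquad\sum_k\ell_k\lesssim N(1+Nt).$$
Apply Lemma \ref{compare}, and then \eqref{volterra} to $f_i(s)=e^{-2Ns}\delta_i(s)$. This gives
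$$\delta_j\lesssim te^{CNt}e^{C\sqrt{Nt(1+Nt)}}\lesssim te^{C'Nt}$$
uniformly in $j$. Lemma \ref{linear}(c) and $|H_j|\le e^{Nt}$ finish the proof.
\end{proof}

\begin{proof}[Proof of Remark \ref{filter}]
Let $\tilde S_k$ be the filtered version of $S_k$. The filtered vorticities are uniformly bounded, so both of our bounds for $\ell_k$ still hold. The indices $k\le0$ contribute only when $k>-n$, and they add $O(\log N)$ to $F_j$. By Lemma \ref{kernel}(c),
$$\sum_{1\le k<j}|\tilde S_k(H_k)-S_k(H_k)|\lesssim\max_{k<j}|H_k|^2\sum_{1\le k<j}\ \sum_{|l-k|\ge n}2^{-|l-k|}\|P_l\omega_0\|_{L^\infty}.$$
The double sum is $O(N2^{-n})=O(1)$ in the setting of either theorem. So the bracket in Lemma \ref{compare} gains only $\log N+\max_{k<j}|H_k|^2$, and both proofs go through with an extra factor $\log N$. The filters preserve radial functions, so twins still have the same model solution.
\end{proof}

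\begin{proof}[Proof of Theorem \ref{odd}]
On $A_k$, define $m_1,m_2$ relative to the scale $2^{-k}$. By Lemma \ref{linear}(b),
$$|K(X)-K(H_kx)|\lesssim t(1+Nt+m_1+m_2)e^{Ct(m_1+m_2)}|H_kx|^{-2}.$$
Let $C_2$ be a large constant. The part of $A_k$ where $m_1+m_2\le C_2(1+Nt)$ contributes $O(t(1+Nt))$ to $\nu_k$, by Lemma \ref{kernel}(b). On the rest, use $|H_kx|^{-2}\lesssim4^ke^{2\sigma Nt}$ and the fact that $\{m_1+m_2>s\}\cap A_k$ has area $O(4^{-k}e^{-s})$. This part contributes $O(t)$. Hence $\sum_{k<j}\nu_k\lesssim(1+Nt)^2$. Lemma \ref{compare}, without its first factor, and \eqref{volterra} give
$$\delta_j\lesssim t(1+Nt)^2e^{C\sqrt{Nt}}\lesssim te^{C'\sqrt{Nt}}.$$
We conclude by Lemma \ref{linear}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to work with the unsmoothed data \eqref{data}. Indeed, convolve both data with the same nonnegative radial mollifier at scale $e^{-6N}$. The results are twins, and each datum has moved by $O(e^{-6N})$ in $L^1$. By Lemma \ref{stable} and \eqref{EDphi}, $E_jD\phi$ changes by $O(N^Ce^{-2N})$, which is negligible. By \eqref{loglip}, the inverse flow is H\"older continuous with exponent $\frac12$ for small times. So the smoothed solutions satisfy $\|P_l\nabla u\|_{L^\infty}\lesssim\min\{1,e^{6N}2^{-l/2}\}$, which sums to $O(N)$.

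We fix two pieces of notation. By \eqref{poly}, every point of the annulus
$$\Omega=\{2^{-j}N^{C_1}<|y|<\rho_2N^{-C_1}\}$$
comes from $\{2^{-j}<|x|<\rho_2\}$. Its logarithmic width is $(1+o(1))W$, and outside it the inner layer occupies logarithmic width $O(\lambda)$. Next, let $p_0(t)=\mu(t)\int_0^tb/\mu\,ds$. By Lemma \ref{background}, the times at which $b$ may be below $\kappa/3$ contribute only $O(\kappa\lambda N^{-3/2})$ to this integral. Therefore
\begin{equation}\label{tilt}
|p_0|\lesssim\kappa\lambda\mu/N\quad\text{for all }t\le T,\qquad p_0\gtrsim\kappa\mu/N\quad\text{for }1/N\le t\le T .
\end{equation}

\emph{Part (i).} Suppose first that $e^{2\sigma NT}\le\lambda^{100}$. Take $\omega_0^0=0$, and let $\omega_0^1$ be a fixed radial bump equal to $1$ on $B_1$. The second flow is steady and rotates $B_1$ through the angle $T/2$. By \eqref{EDphi}, the two averaged Jacobians differ by at least $T/4$, which is enough.

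Otherwise, take $\theta=\infty$ and $\eta=\lambda^{-10}$, and define $W$ by $e^{2\sigma WT}=\lambda^{20}$. Then $N/\lambda\le W\le N/5$ and
$$\lambda^{80}\le\mu(T)\le N\lambda^{-20}.$$
For $\kappa=0$, symmetry gives $(E_jD\phi)_{21}=0$. We take $\kappa=\frac12$ and bound this entry from below.

Consider the particles with $2^{-j}\le|x|\le\rho_2$ which start on the axes. Let $p=X_1/X_2$ for those on the vertical axis, and $q=X_2/X_1$ for those on the horizontal axis. Suppose that up to some time all of them satisfy
$$|p|,|q|\le w:=\lambda^2\mu/N\le\lambda^{-18}.$$
In $\Omega$, the function $\win$ is locally constant away from these particles, and they have never met the diagonals $|y_1|=|y_2|$. So $\win=\eta\sgn(y_1y_2)$ in $\Omega$, outside cones of aperture $O(w)$ around the axes. It follows that, for every $r$, the matrix $\int_{|y|>r}K\win$ has diagonal entries $O(\eta N)$ and off-diagonal entries $O(\eta Nw+\eta\lambda)=O(\eta\lambda^2\mu)$. By \eqref{key} and Lemma \ref{background},
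$$\dot p=2\sigma Lp+b+O(\eta\lambda^2\mu),\qquad\dot q=-2\sigma Lq+O(\lambda+\eta\lambda^2\mu).$$
Both slopes vanish at time zero, so
\begin{equation}\label{slopes}
|p-p_0|\lesssim\lambda^{-7}\mu/N,\qquad|q|\lesssim(\lambda+\lambda^{-8}\mu)/N .
\end{equation}
With \eqref{tilt}, this gives $|p|,|q|\le w/2$. By continuity, all these bounds hold on $[0,T]$.

When $\mu\ge\lambda^{40}$, \eqref{tilt} and \eqref{slopes} give $p=(1+o(1))p_0$ and $q=o(p_0)$. Thus in $\Omega$, apart from cones of total aperture $o(p_0)$, the difference $\win-\eta\sgn(y_1y_2)$ equals $-2\eta$ on $\{0<y_1/y_2<p_0\}$ and vanishes elsewhere. On that double cone, $K_{21}=(1+o(1))/(2\pi|y|^2)$. Since $\eta Wp_0\gtrsim\lambda^{-11}\mu$, \eqref{Mj} gives
\begin{equation}\label{feedback}
-(M_j)_{21}=(1+o(1))\sigma\eta Wp_0+O(\lambda)\gtrsim\lambda^{-11}\mu\qquad\text{when }\mu\ge\lambda^{40}.
\end{equation}

At all times, $(M_j)_{11}=\sigma L+O(\eta N)$, and the off-diagonal entries of $M_j$ are $O(\lambda+\eta\lambda^2\mu)=O(\eta N)$. Let $q_*=(H_j)_{21}/(H_j)_{11}$. While $|q_*|\le1$,
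$$\dot q_*=(-2\sigma L+O(\eta N))q_*+(M_j)_{21},\qquad\frac d{dt}\log(H_j)_{11}=\sigma L+O(\eta N).$$
The first equation gives $|q_*|\lesssim\eta$, so both hold on $[0,T]$. As $\eta NT=o(1)$, we obtain $(H_j)_{11}\sim\mu^{1/2}$ and
$$q_*(T)=\int_0^T(1+o(1))\frac{\mu(s)}{\mu(T)}(M_j)_{21}(s)\,ds .$$
The times with $\mu\le\lambda^{40}$ contribute $O(\lambda^{80}/(N\mu(T)))=O(1/N)$. At the remaining times the integrand has one sign, by \eqref{feedback}. Hence $|q_*(T)|\gtrsim\lambda^{-11}\mu(T)/N$, and
$$|(H_j)_{21}(T)|\gtrsim\lambda^{-11}\mu(T)^{3/2}/N .$$
By Lemma \ref{linear}(a), $|E_jD\phi-H_j|\lesssim\lambda^{12}\mu(T)^{1/2}/N$, which is much smaller. Since $\mu(T)^{3/2}=\lambda^{-30}e^{3\sigma NT}$ and $T\lesssim\lambda/N$, part (i) follows.

\emph{Part (ii).} Since $2\sigma c>1$, every small $\eps$ satisfies $2\sigma c(1-\eps)\ge1+5\eps$ and $\sigma c\eps\le\frac12$. Take $W=\eps N$ and $\theta=N^{-1-3\eps}$, and let $\eta$ be a small constant depending on $c$. Then $\mu(T)=N^{2\sigma c(1-\eps)}\ge N^{1+5\eps}$. By Lemma \ref{linear}(a), $|E_jD\phi-H_j|=o(\mu(T)^{1/2})$ at time $T$, so it is enough to estimate $H_j$.

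First let $\kappa=0$. The solution is odd-odd and $\omega\,y_1y_2\ge0$. By \eqref{strain} and \eqref{poly}, $(M_i)_{11}\ge\sigma L-C\lambda$ whenever $2^{-i}\le\rho_2$. Consider a particle with $2^{-j}<|x|<\rho_2$ and $s:=|x_1/x_2|\ge\theta$. Lemma \ref{linear}(b), applied at the scale of $x$, gives
$$|X_1/X_2|\gtrsim\mu se^{-Ct|\log s|}\gtrsim\mu\theta .$$
So once $\mu\ge N^{1+4\eps}$, every point of $\Omega$ with $|y_1|\le N^{\eps/2}|y_2|$ comes from the initial sector. By \eqref{Mj}, from then on
$$(M_j)_{11}\ge\sigma L+(1-o(1))\sigma\eta\eps N .$$
This holds for a time at least $\eps\lambda/(2\sigma N)$. Hence $|H_j(T)|\ge N^{\eta\eps^2/3}\mu(T)^{1/2}$, which is the first assertion with $\gamma=\eta\eps^2/4$.

Now let $\kappa=N^{-\eps}$. Let $v$ solve $\dot v=Gv$ with $v(0)=(0,1)$. Clearly $|v|\le N^C$. We claim that
\begin{equation}\label{vlow}
|v|^2\gtrsim\kappa/N .
\end{equation}
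While $|v_1|\le v_2$, we have $\dot v_2=(-\sigma L+O(\lambda))v_2$, so $v_2^2\sim1/\mu$. During this period the slope $p=v_1/v_2$ satisfies $\dot p=(2\sigma L+O(\lambda))p+b$, so $p=p_0+O(\kappa\lambda^3\mu/N^2)$. By \eqref{tilt}, $|p|\le1$ forces $\mu\lesssim N/\kappa$. This proves \eqref{vlow} until $v$ enters the cone $|v_2|\le|v_1|$. Since $\alpha$ is much larger than $|b|+|b'|$, that cone is forward invariant and $|v_1|$ increases in it. The claim follows.

We show that the inner layer stays in a thin double cone around $v$. Put
$$w(t)=2\theta N^{\eps t/T}|v(t)|^{-2},\qquad\text{so that}\qquad N^{-C}\le w\lesssim N^{-\eps}.$$
For a particle of the inner layer, let $\Gamma=\det(X,v)|v|/|X|$. Then $|\Gamma|/|v|^2$ is the sine of the angle between $X$ and $v$, and $|\Gamma(0)|\le\theta$. Suppose that $|\Gamma|\le w|v|^2$ for all these particles up to some time. By evenness,
$$K_0*\win(z)=\int\big(K_0(z-y)-K_0(-y)\big)\win(y)\,dy .$$
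For $|y|>2|z|$ the kernel is $O(|z||y|^{-2})$, so this region contributes $O(\eta wW|z|)$. The rest of the cone lies in a rectangle with sides $4|z|$ and $4w|z|$, and contributes $O(\eta w|z|\log(1/w))$. Thus Lemma \ref{background} gives
$$\dot X=GX+R,\qquad|R|\lesssim\eta wW|X| .$$
Since $G$ is traceless, $\frac d{dt}\det(X,v)=\det(R,v)$. Since $X$ and $v$ span lines at an angle $O(w)$, we also have $\frac d{dt}\log(|v|/|X|)=O(Nw)$. Therefore
$$|\dot\Gamma|\le(C\eta W+CNw)\,w|v|^2\le(C\eta\eps N+CN^{1-\eps})\,w|v|^2 ,$$
where $C$ does not depend on $\eta$ or $\eps$. On the other hand, $\frac d{dt}(w|v|^2)=(\eps N/c)\,w|v|^2$. If $C\eta\le1/(2c)$ and $N$ is large, the strict inequality $|\Gamma|<w|v|^2$ therefore persists on $[0,T]$.

Now \eqref{Mj} gives $M_j=\sigma L\Sigma+O(N^{1-\eps})$. As $N^{1-\eps}T=o(1)$, we conclude that $|H_j(T)|\le(1+o(1))\mu(T)^{1/2}$. This is the second assertion.
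\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
For $c<\pi/4$, the upper bound is Theorem \ref{main}. For $c\ge\pi/4$, it follows from $|h_j|+|E_jD\phi|\lesssim e^{\sigma Nt}$, which is a consequence of Lemma \ref{kernel}(b), Lemma \ref{linear}(a) and \eqref{prop}. Twins have the same $h_j$, so for one of them the error is at least $\frac12|E_jD\phi^0-E_jD\phi^1|$. The lower bound now follows from Theorem \ref{sharp}(i) when $c\le\pi/4$, and from Theorem \ref{sharp}(ii), with $\eps$ arbitrarily small, when $c>\pi/4$.
\end{proof}

\end{document}
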